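\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\pr}{\mathop{\rm pr}\nolimits}
\newcommand{\Wr}{\mathop{\rm Wr}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf Differential transcendence of solutions\\ of generalized Burgers equations\par}

\vspace{7mm}\par\noindent\hspace*{8mm}\parbox{144mm}{\small
We find all differentially algebraic solutions of the equations $u_t+uu_x+f(t)u_{xx}=0$
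with arbitrary nonconstant analytic~$f$, which include the cylindrical and spherical Burgers equations.
They are exactly the Lie-invariant solutions.
More strongly, any pairwise distinct noninvariant analytic solutions and all their $x$-derivatives
are algebraically independent over the functions meromorphic in the whole complex $x$-plane.
Hence a polynomial differential constraint of any order, with arbitrary variable coefficients,
admits only finitely many noninvariant solutions,
and no noninvariant solution is differentially algebraic over solutions of the heat equation.
The proof uses the monodromy of logarithmic singularities that every solution nonlinear in~$x$ is shown to have.
}\par\vspace{2mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Group analysis produces lists of exact solutions, but each list is complete only with respect to the method that produced it.
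After Lie reductions one can try nonclassical reductions, differential constraints of higher order, B\"acklund transformations, and so on.
It is a different task to prove that nothing is left to be found.
We carry it out for the generalized Burgers equations
\begin{gather}\label{GBE}
\mathcal L_f\colon\quad u_t+uu_x+f(t)u_{xx}=0\qquad\text{with nonconstant } f.
\end{gather}
These are standard models of nonlinear acoustics~\cite{CS}.
The cylindrical and spherical Burgers equations take the form~\eqref{GBE} with $f$ proportional to~$t$ and to~$e^t$, respectively.

Similarity solutions of~\eqref{GBE} were studied in~\cite{DE,WS}.
Pocheketa and Popovych~\cite{PP} classified Lie symmetries, Lie reductions, regular reduction operators and potential symmetries
for the wider class with $f=f(t,x)$.
For the equations~\eqref{GBE}, regular reduction operators give nothing beyond Lie reductions~\cite{PP,WS},
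and Nimmo and Crighton~\cite{NC} excluded B\"acklund transformations of a prescribed form.
Singular reduction operators remained a ``no-go'' case in~\cite{PP}.
The same difficulty affects generalized conditional symmetries,
because every nondegenerate finite-parameter family of solutions defines one~\cite{KP1,KP2}.
None of these results rules out further solutions in closed form.

We show that there are none, in the following sense.
Elementary, Liouvillian, hypergeometric, elliptic and Painlev\'e functions are differentially algebraic,
and so is everything built from them by algebraic operations, composition and solving algebraic ordinary differential equations.
\emph{Every differentially algebraic solution of~\eqref{GBE} is Lie-invariant.}
This is a special case of Theorem~\ref{Main}, which says that the noninvariant solutions satisfy
no polynomial differential relations, individually or jointly, other than consequences of the equation.
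The theorem needs no genericity assumption on~$f$ or on the solutions.
It also settles the ``no-go'' problem for constraints that are polynomial in~$u$ and its derivatives (Corollary~\ref{CorConstraints}).

The closest results that we know come from differential algebra.
Nishioka~\cite{Ni} proved the algebraic independence of first Painlev\'e transcendents,
and Nagloo and Pillay~\cite{NP} studied algebraic relations for generic Painlev\'e equations.
Kowalski~\cite{Ko} recently used the inviscid Burgers equation to construct a minimal type of Morley rank~$\omega$ in a partial differential field.
Our method is different, and it borrows several ideas from singularity analysis.
These are the expansions of the Painlev\'e test~\cite{WTC}, the rescaling of logarithmic series~\cite{FLT},
and the use of branching at several singularities as an obstruction to integrability~\cite{KC}.

The paper is arranged as follows.
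Section~\ref{SecBackground} contains the main theorem and a canonical form of~\eqref{GBE}.
In Section~\ref{SecPoles} we prove that solutions nonlinear in~$x$ have logarithmic poles.
Winding many times around such a pole turns the solution into a steep shock, which has a second pole nearby.
This pole is described in Section~\ref{SecNeighbor}.
In Section~\ref{SecODE} we show that passing from pole to pole generates too many deformations
for a noninvariant solution to satisfy an ordinary differential equation.
Section~\ref{SecIndependence} completes the proof, and Section~\ref{SecSolutions} applies the theorem to exact solutions and reduction operators.

\section{Theoretical background and main theorem}\label{SecBackground}

The function~$f$ and all solutions are holomorphic, and $f$ does not vanish.
Real analytic data are included by complexification.
A prime denotes differentiation with respect to~$t$, and ``linear'' means of degree at most one.

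\begin{definition}
A \emph{similarity solution} is a solution that is invariant with respect to a nonzero Lie symmetry vector field of the equation.
A function is \emph{differentially algebraic} if it and its partial derivatives of all orders generate a field of finite transcendence degree over~$\C$.
\end{definition}

For a disc~$\D$ in the $t$-plane, let $\mathcal M(\D)$ be the fraction field of the ring of holomorphic functions on $\D\times\C$.

\begin{theorem}\label{Main}
Let $f$ be nonconstant, and let $u^1,\dots,u^m$ be pairwise distinct solutions of~$\mathcal L_f$ near a point $(t_0,x_0)$,
none of which is a similarity solution.
Then the functions $\p_x^ku^i$, $1\leqslant i\leqslant m$, $k\geqslant0$, are algebraically independent over~$\mathcal M(\D)$
for every disc~$\D$ centered at~$t_0$.
\end{theorem}

Put $q=f/f'$. By~\cite[Section~4]{PP}, the maximal Lie invariance algebra of~$\mathcal L_f$ is $\langle\p_x,\,t\p_x+\p_u\rangle$ if $q'''\ne0$.
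If $q'''=0$, it is extended by the single vector field
\[
q\p_t+\tfrac12(1+q')x\p_x+\tfrac12\big((1-q')u+q''x\big)\p_u.
\]

We work with the equations
\begin{gather}\label{E}
\mathcal E_{\beta,\gamma}\colon\quad u_t+uu_x+u_{xx}+u+\beta(t)x+\gamma(t)=0.
\end{gather}
Near a point where $f'\ne0$, direct substitution shows that the transformation
\begin{gather}\label{Canon}
\tilde t=\ln f,\qquad \tilde x=\frac xp,\qquad u=h\tilde u+\frac{p'}px,\qquad\text{where}\quad h=\sqrt{f'},\quad p=\frac fh,
\end{gather}
maps $\mathcal L_f$ to $\mathcal E_{\beta,0}$ with $\beta=pp''/f'=\frac14(1+2qq''-q'^2)$, regarded as a function of~$\tilde t$.
Thus $\beta$ is constant if and only if $q'''=0$.
The passage to a \emph{moving frame},
\begin{gather}\label{Frame}
x=y(t)+\xi,\qquad u=y'(t)+v(t,\xi),
\end{gather}
preserves the form~\eqref{E} and the coefficient~$\beta$, and replaces $\gamma$ by $\gamma+y''+y'+\beta y$.

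The similarity solutions of~$\mathcal E_{\beta,\gamma}$ are therefore of two kinds.
The symmetries $z\p_x+z'\p_u$ with $z''+z'+\beta z=0$ give exactly the solutions linear in~$x$.
If $\beta$ is constant and $y$ is such that $\hat\gamma=\gamma+y''+y'+\beta y$ is constant, then the symmetry $\p_t+y'\p_x+y''\p_u$ gives the solutions
\begin{gather}\label{Similarity}
u=y'+v(x-y),\qquad v_{\xi\xi}+vv_\xi+v+\beta\xi+\hat\gamma=0.
\end{gather}

\section{Logarithmic poles}\label{SecPoles}

\subsection{Pole series}

Let $F$ be a differential $\C$-algebra and $\beta,\gamma\in F$.
We use the ring $F[\ell]((\xi))$ of formal Laurent series with coefficients polynomial in an indeterminate~$\ell$,
where $\p_\xi\ell=1/\xi$ and $\ell'=0$.
Substitute $v=2/\xi+\sum_{k\geqslant0}\nu_k(\ell)\xi^k$ into~\eqref{E} with $x=\xi$.
This gives $\nu_0=0$, $\nu_1=(a-2\ell)/3$ with arbitrary $a\in F$, and, for $k\geqslant2$,
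\begin{gather}\label{Recursion}
(k-1+\p_\ell)(k+2+\p_\ell)\nu_k=-\nu_{k-2}'-\nu_{k-2}-\frac{k-1+\p_\ell}2\sum_{\substack{i+j=k-1\\ i,j\geqslant1}}\nu_i\nu_j-\gamma\delta_{k2}-\beta\delta_{k3}.
\end{gather}
The operator on the left is invertible on $F[\ell]$. Hence each~$a$ determines a unique formal solution,
the \emph{pole series} $v(\xi,\ell;a,\gamma)$.
By uniqueness,
\begin{gather}\label{Shift}
v(\xi,\ell;a+\sigma,\gamma)=v(\xi,\ell-\sigma/2;a,\gamma)\qquad\text{if}\quad\sigma'=0.
\end{gather}
Let $\mathcal P$ be the polynomial ring over~$\C$ in the symbols $a^{(j)}$, $\gamma^{(j)}$, $\beta^{(j)}$, $j\geqslant0$,
with the respective \emph{weights} $2+2j$, $3+2j$, $4+2j$.
By~\eqref{Recursion}, the coefficients of~$\nu_k$ are elements of~$\mathcal P$ of weight at most $k+1$.

\begin{definition}
A solution has a \emph{logarithmic pole} on the curve $x=y(t)$ if, in the frame~\eqref{Frame},
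$v$ is holomorphic for $t$ in a disc and $\xi$ in a sector with vertex~$0$,
and has a pole series with $\ell=\ln\xi$ and holomorphic $a(t)$ as its asymptotic expansion for $\xi\to0$, uniformly in~$t$.
\end{definition}

Such expansions can be multiplied and, after shrinking the disc and the sector, differentiated.

\subsection{Uniqueness}

The following estimate is a simple variant of those used for the Cauchy--Kovalevskaya theorem; cf.~\cite{Wa}.

\begin{lemma}\label{Cone}
Let $g(T,\lambda)$ be bounded, continuous and holomorphic in~$T$ on the cone $0<\lambda<L$, $|T|+\lambda/L<2$.
Let $k(T,\lambda,\mu)$ be continuous and holomorphic in~$T$ for $|T|<2$, with $|k|\leqslant1$.
Then on the cone the function $G(T,\lambda)=\int_0^\lambda k(T,\lambda,\mu)g(T,\mu)\d\mu$ satisfies
\[
\int_0^\lambda|G_T(T,\mu)|\d\mu\leqslant2L^2\sup|g|.
\]
\end{lemma}

\begin{proof}
Put $d(\lambda)=2-|T|-\lambda/L$. The Cauchy estimate gives $|\p_T(kg)|\leqslant\sup|g|/d(\mu)$,
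and so $|G_T(T,\lambda)|\leqslant L\ln(2/d(\lambda))\sup|g|$. Finally, $\int_0^2\ln(2/s)\d s=2$.
\end{proof}

\begin{lemma}\label{Unique}
Two solutions with logarithmic poles on the same curve, in the same sector and with the same pole series coincide.
If $\beta'=\gamma'=a'=0$ in the frame of a logarithmic pole, then the solution is a similarity solution.
\end{lemma}

\begin{proof}
Let $\chi=v^1-v^2$ and $w=(v^1+v^2)/2$ in the first case, and $\chi=v_t$ and $w=v$ in the second.
Then $\chi$ has zero asymptotic expansion, $w=2/\xi+O(1)$, and $\chi_t+(\chi_\xi+w\chi)_\xi+\chi=0$.
With $\psi=\chi_\xi+w\chi$ we have, along a ray,
\[
\psi=-\int_0^\xi(\chi_t+\chi)\d\eta,\qquad \chi=\int_0^\xi\exp\Big({-}\int_\eta^\xi w\Big)\psi(t,\eta)\d\eta .
\]
The exponential is $O(|\eta/\xi|^2)$ and hence bounded.
After an affine change of~$t$, Lemma~\ref{Cone} gives $\sup|\psi|\leqslant CL^2\sup|\psi|$ on cones of small height~$L$.
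Therefore $\psi=0$ and $\chi=0$. In the second case the solution has the form~\eqref{Similarity}.
\end{proof}

\subsection{Existence}

Slow growth near a noncharacteristic boundary is known to imply holomorphic extension~\cite{Kob,Ts}.
For~\eqref{E} we need no growth assumption, and we identify the singularity when extension fails.

\begin{proposition}\label{Poles}
Let $u^1,\dots,u^m$ be solutions of~$\mathcal E_{\beta,\gamma}$ near $(0,0)$, not all linear in~$x$, and let $\D$ be a disc centered at~$0$.
These solutions can be continued along a common path in $\D\times\C$ that ends on a curve $x=y(t)$,
where at least one of them has a logarithmic pole.
Each of the others either has a logarithmic pole on this curve, in the same sector, or is holomorphic near the end of the path.
\end{proposition}

\begin{proof}
Fix $r$ so small that the disc $|t|\leqslant r$ lies in~$\D$ and all data are holomorphic near the bidisc $|t|,|x|\leqslant r$.
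Put
\[
\rho_s=1-|t|^2/r^2-|x|^2/s^2,\qquad \Omega_s=\{\rho_s>0\}.
\]
Let $s_*\in(r,\infty]$ be the supremum of those~$s$ for which all $u^i$ extend holomorphically to~$\Omega_s$.

\medskip\noindent\emph{Step 1: an a priori bound.}
Let $u=u^i$ and $r\leqslant s<s_*$. Then $u$ is holomorphic near $\overline{\Omega_s}$. We claim that
\begin{gather}\label{Apriori}
\rho_s|u|\leqslant C(1+s^2)\quad\text{on }\Omega_s,
\end{gather}
with $C$ independent of~$s$.
Consider a point where $\rho_s|u|$ attains its maximum $M>0$. If $|x|\leqslant r$ there, we are done.
Otherwise the vanishing of the first derivatives of $\ln(\rho_s|u|)$ gives
\[
u_x=\frac{2\bar xu}{s^2\rho_s},\qquad u_t=\frac{2\bar tu}{r^2\rho_s}.
\]
On the $x$-disc of radius $s\rho_s/8$ around this point, $\rho_s$ drops by less than a half, so $|u|$ at most doubles.
Hence $|u_{xx}|\leqslant256|u|/(s\rho_s)^2$ at the point.
Estimating $uu_x$ by the other terms of~\eqref{E} and multiplying by $s^2\rho_s^3$, we get
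$2rM^2\leqslant C(1+s^2)M+C(1+s)s^2$. This proves~\eqref{Apriori}.

If $s_*=\infty$, then~\eqref{Apriori} with $s=2|x|$ shows that $u=O(|x|^2)$ for $|t|\leqslant r/2$.
So $u$ is a polynomial in~$x$ of degree at most two, and the coefficient of~$x^3$ in~\eqref{E} forces it to be linear.
This cannot hold for all~$i$. Therefore $s_*<\infty$, and $u^i=O(1/\rho)$ on $\Omega=\Omega_{s_*}$, where $\rho=\rho_{s_*}$.

\medskip\noindent\emph{Step 2: rescaling.}
Since $\Omega$ is convex and maximal, some $u^i$ does not extend across a point $(t_*,x_*)\in\p\Omega$. Necessarily $|x_*|>r$.
For each $u=u^i$ we have
\[
(u_x+u^2/2)_x=-(u_t+u+\beta x+\gamma)=O(\rho^{-2}).
\]
Integration along radial segments in~$x$, starting at $|x|=r$, gives $u_x+u^2/2=O(1/\rho)$.
For large~$n$ put
\[
x=(1-1/n)x_*+X/n,\qquad t=t_*+n^{-3/2}T,\qquad u=nU,\qquad \kappa=n^{-1/2}.
\]
The equation becomes
\begin{gather}\label{Scaled}
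U_X=Z-U^2/2,\qquad Z_X=-(\kappa U_T+\kappa^4U+B),\qquad\text{where}\quad B=\kappa^6(\beta x+\gamma).
\end{gather}
For a small fixed $\eta>0$, on the set $|X|<\eta$, $|T|<\eta\sqrt n$ the function~$U$ is bounded uniformly in~$n$, and $Z=O(1/n)$.
By the theorems of Montel and Liouville, along a subsequence each~$U^i$ converges locally uniformly
to a $T$-independent solution of $U_X=-U^2/2$, that is,
\[
U^i\to\frac{2c_i}{2+c_iX},\qquad c_i\in\C.
\]
Below, $o(1)$ refers to this subsequence. We apply Lemma~\ref{Cone} along rays in spaces of bounded holomorphic functions.

\medskip\noindent\emph{Step 3: the case $c_i=0$.}
The Cauchy data $U^0(T)$, $Z^0(T)$ at $X=0$ are $o(1)$ for $|T|<3$. Fix any $L>0$.
On the set $|X|<L$, $|T|+|X|/L<2$ consider the map
\[
g\mapsto Z^0-\int_0^X(\kappa U_T+\kappa^4U+B)\d X-\frac{U^2}2,\qquad\text{where}\quad U=U^0+\int_0^Xg\d X.
\]
By Lemma~\ref{Cone}, for large~$n$ it is a contraction of the ball $\sup|g|\leqslant1/(2L^2)$.
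The fixed point solves~\eqref{Scaled} with the given Cauchy data, so $U^i$ extends to $|X|<L$, $|T|<1$.
For $L>|x_*|$ this set contains the point $(t_*,x_*)$. Hence not all $c_i$ vanish.

\medskip\noindent\emph{Step 4: the case $c=c_i\ne0$.}
The function $w=c/U$ tends to $1+cX/2$, so we can take $(T,w)$ as independent variables near $w=1$.
With $S=Z/U^2$, the system~\eqref{Scaled} becomes
\begin{gather}\label{Hodograph}
X_w=\frac2{c(1-2S)},\qquad
\Big(\frac S{w^2}\Big)_w=-\frac{A}{cw^2},\qquad A=\kappa X_T+\Big(\kappa^4w+\frac{Bw^2}c\Big)X_w.
\end{gather}
The data $X^0(T)$, $S^0(T)$ at $w=1$ are $o(1)$ for $|T|<3$.
Let $\Sigma=\{0<|w|<6,\ |\arg w|<3\pi/4\}$.
This set is star-shaped with respect to~$1$, and $w/\tilde w$ is bounded for $w\in\Sigma$ and $\tilde w\in[1,w]$.
On the set $w\in\Sigma$, $|T|+|w-1|/7<2$ consider the map $g\mapsto2/(c(1-2S))$, where
\[
X=X^0+\int_1^wg\d\tilde w,\qquad S=w^2S^0-\frac1c\int_1^w\frac{w^2}{\tilde w^2}A\d\tilde w.
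\]
On the ball $\sup|g-2/c|\leqslant1$, Lemma~\ref{Cone} shows that $S$ and its Lipschitz constant with respect to~$g$ are $o(1)$.
So the map is a contraction, and the solution of~\eqref{Hodograph} extends to $|T|<1$, $w\in\Sigma$ with $X_w=2/c+o(1)$.
In particular, $X$ has a holomorphic limit $Y_i(T)=-2/c+o(1)$ as $w\to0$, and $c(X-Y_i)/2=w(1+o(1))$.
By Rouch\'e's theorem, $U^i=c/w$ extends holomorphically to
\begin{gather}\label{Sector}
|T|<1,\qquad c_i(X-Y_i(T))/2\in\Sigma_0=\{0<|w|<3,\ |\arg w|<2\pi/3\}.
\end{gather}

For fixed~$n$, start from $X=Y_i+O(w)$ and $X_w=O(1)$, and integrate the second and the first equations of~\eqref{Hodograph} in turn.
Each round improves the expansions of~$X$ and~$X_w$ in~$w$ and~$\ln w$ by two powers of~$w$, up to logarithms.
It requires only an arbitrarily small shrinking of the $T$-disc, to estimate~$X_T$.
Thus $X=Y_i+2w/c+\cdots$ has a complete asymptotic expansion in powers of~$w$ with coefficients polynomial in~$\ln w$ and holomorphic in~$T$.
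Invert it and return to the original variables, in which $X=Y_i(T)$ is a curve $x=y_i(t)$.
We obtain an expansion of~$u^i$ in $\xi=x-y_i$ and $\ln\xi$ with leading term $2/\xi$.
In the frame of this curve it is a formal solution and hence a pole series. So $u^i$ has a logarithmic pole there.

\medskip\noindent\emph{Step 5: a common path.}
Let $c$ be one of the $c_i$ of maximal modulus, and let $I=[0,-2/c]$. Fix $n$ sufficiently large.
If $c_k=0$, then $U^k$ is holomorphic on a neighborhood of~$I$ independent of~$n$, by Step~3.
The same holds if $c_k\ne0,c$, by~\eqref{Sector}, because $1+c_kI/2$ is a compact subset of~$\Sigma_0$.

For the indices with $c_k=c$, choose $T_0$ with $|T_0|<1$ at which no two distinct functions~$Y_k$ take the same value.
Among these indices choose $j$ with maximal $\mathop{\rm Re}(cY_j(T_0))$.
As $X$ runs from~$0$ to $Y_j(T_0)$ along a segment, $c(X-Y_k(T_0))/2$ runs from a point near~$1$ to a point near~$0$ with nonnegative real part.
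It stays in~$\Sigma_0$, except at the endpoint when $Y_k=Y_j$.
This segment, preceded by a path in~$\Omega$ from $(0,0)$, has the required properties.
\end{proof}

\section{The neighboring pole}\label{SecNeighbor}

By~\eqref{Shift}, winding around a logarithmic pole adds a constant to~$a$.
We now study the pole series formally when this constant is large.
Let $\e$ be a constant indeterminate, and put
\begin{gather}\label{V}
V(\theta;a,\gamma)=\e\,v\big(\e\theta,\ell;a+\tfrac12\e^{-2},\gamma\big),
\end{gather}
where $\ell$ now plays the role of $\ln\theta$, i.e., $\p_\theta\ell=1/\theta$.
The weight bound on~$\nu_k$ shows that $V=\sum_{n\geqslant0}\e^nV_n$,
where $V_n\in\mathcal P\otimes\C[\ell]((\theta))$ has weight at most~$n$. Moreover,
\begin{gather}\label{EqV}
V_{\theta\theta}+VV_\theta+\e^2(V'+V)+\e^3\gamma+\e^4\beta\theta=0,\qquad
V=\frac2\theta+\frac{1+2\e^2(a-2\ell)}6\theta+O(\theta^2).
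\end{gather}
Hence $V_0=\coth(\theta/2)$.
Each further~$V_n$ satisfies an equation $\p_\theta KV_n=\cdots$, where $K=\p_\theta+V_0$ and the right-hand side is determined by the preceding terms.
The kernel of $\p_\theta K$ is spanned by
\[
\chi_1=\p_\theta V_0,\qquad \chi_2=\p_\theta(\theta V_0),\qquad\text{and}\qquad K\chi_1=0,\quad K\chi_2=1.
\]
From~\eqref{EqV} we get
\begin{gather}\label{LowOrders}
V_1=0,\qquad V_2=a\chi_2+V_2^\circ,\qquad KV_3=-\gamma\theta,
\end{gather}
where $V_2^\circ$ and $V_3/\gamma$ have complex coefficients.

Let $\mathcal H$ be the algebra of functions holomorphic in the open disc with diameter $[0,2\pi\ii]$
that, near each endpoint~$\theta_0$ of this diameter, are polynomials in $\ln(\theta-\theta_0)$ with coefficients meromorphic at~$\theta_0$.
It is closed under differentiation and integration, and contains $\theta$, $V_0$ and $\sinh^{\pm2}(\theta/2)$.
The equation for~$V_n$ is solved by two quadratures with the integrating factor $\sinh^2(\theta/2)$.
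So, by induction, $V_n$ is the expansion at~$0$ of an element of $\mathcal P\otimes\mathcal H$.
Expansion at either endpoint is injective on~$\mathcal H$, and remains so after tensoring with any $\C$-algebra.
In particular, $V$ has a well-defined expansion at $2\pi\ii$, in $\tilde\theta=\theta-2\pi\ii$ and $\ln\tilde\theta$.

Let $\mathcal W\subset\mathcal P[[\e]]$ be the ring of series in which the coefficient of~$\e^n$ has weight at most~$n$.
It is the ring of formal power series in $\e$, $\e^{2+2j}a^{(j)}$, $\e^{3+2j}\gamma^{(j)}$ and $\e^{4+2j}\beta^{(j)}$.
Let $\pr\colon\mathcal W\to\C[[\e^2a]]$ be the homomorphism that sets all these generators except $\e^2a$ to zero.
Note that $\e^2\p_t$ maps~$\mathcal W$ into $\ker\pr$.

\begin{lemma}\label{Neighbor}
There are $\Theta\in\mathcal W$ and $\tilde a\in\mathcal P[[\e]]$ with $\e^2\tilde a\in\mathcal W$ such that the expansion of~$V$ at $2\pi\ii$ is
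\begin{gather}\label{Matching}
\e^2\Theta'+V(\theta-\Theta;\tilde a,\tilde\gamma),\qquad \tilde\gamma=\gamma+\e(\Theta''+\Theta'+\beta\Theta),
\end{gather}
re-expanded in~$\tilde\theta$ by Taylor's formula. For some $\lambda_0,\lambda_1\in\C$,
\begin{gather}
\Theta=2\pi\ii+\e^2(\lambda_1-2\pi\ii a)+O(\e^3),\qquad \tilde a=a+\lambda_0-2\pi\ii\e\gamma+O(\e^2),\label{Low}\\
\pr\Theta=2\pi\ii(1+2\e^2a)^{-1/2},\qquad \pr(\e^2\tilde a)=\e^2a.\label{Top}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{Frame} with $y=\e\Theta$, the series~\eqref{Matching} solves the differential equation in~\eqref{EqV}
for any $\Theta=2\pi\ii+O(\e^2)$ and any~$\tilde a$.
It agrees with the expansion of~$V$ modulo~$\e^2$, since $V_0$ is $2\pi\ii$-periodic and $V_1=0$.
Suppose that they agree modulo~$\e^n$, $n\geqslant2$.
The coefficient of~$\e^n$ in their difference is annihilated by~$\p_\theta K$,
so it is a combination of $\chi_1(\tilde\theta)$ and $\chi_2(\tilde\theta)$ with coefficients of weight at most~$n$.
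Adding $\e^nb$ to~$\Theta$ changes~\eqref{Matching} by $-\e^nb\chi_1(\tilde\theta)$,
and adding it to $\e^2\tilde a$ changes~\eqref{Matching} by $\e^nb\chi_2(\tilde\theta)$, up to higher orders.
This determines $\Theta$ and~$\tilde a$ uniquely by induction.

The terms of order~$\e^2$ are compared using~\eqref{LowOrders} and $\chi_2(\theta)=\chi_2(\tilde\theta)+2\pi\ii\chi_1(\tilde\theta)$.
This gives the coefficient of~$\e^2$ in~$\Theta$ and the leading term of~$\tilde a$.
Applying $K$ to the terms of order~$\e^3$ gives $-\gamma\theta=-\gamma\tilde\theta+\tilde a_1$,
where $\tilde a_1$ is the coefficient of~$\e$ in~$\tilde a$. This proves~\eqref{Low}.

Finally, applying $\pr$ to~\eqref{EqV} shows that $\pr V=k\coth(k\theta/2)$ with $k^2=1+2\e^2a$.
This function has period $2\pi\ii/k$, and~\eqref{Top} follows by uniqueness.
\end{proof}

\section{Ordinary differential equations for pole series}\label{SecODE}

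In this section and the next one, $F$ is any differential field whose constants contain~$\C$.

\begin{proposition}\label{Rigidity}
Let $\beta,\gamma_0,a_0\in F$.
Suppose that a nonzero polynomial $P\in F[[x]][u_0,u_1,\dots]$ vanishes at $x=\xi$, $u_k=\p_\xi^kv(\xi,\ell;a_0,\gamma_0)$.
Then $\beta'=\gamma_0'=a_0'=0$.
\end{proposition}

\begin{proof}
Choose $P$ of minimal order~$N$ and then of minimal degree in~$u_N$.
Then $\p P/\p u_N$ does not vanish on the given series.

\medskip\noindent\emph{Step 1: the ideal of pole data.}
Consider the differential ring $R=F[[y]][y',y'',\dots,a,a',\dots]$ and put
\[
\gamma=\gamma_0+y''+y'+\beta y,\qquad x=y+\xi,\qquad \hat u=y'+v(\xi,\ell;a,\gamma)\in R[\ell]((\xi)).
\]
Thus $\hat u$ is the general formal solution of $\mathcal E_{\beta,\gamma_0}$ with a pole at $x=y$.
Elements of~$\mathcal P$ will be identified with their images in~$R$.
Write $P[\hat u]=\sum_kG_k(\ell)\xi^k$, and let $J\subset R$ be the differential ideal generated by the coefficients of all polynomials~$G_k$.
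It is contained in the kernel~$\mathfrak m$ of the evaluation $y^{(j)}\mapsto0$, $a^{(j)}\mapsto a_0^{(j)}$, which is a prime differential ideal.

\medskip\noindent\emph{Step 2: derivations preserving~$J$.}
Let $\delta=\p/\p a$. By~\eqref{Shift}, $\delta G_k=-\frac12\p_\ell G_k$. As $\delta$ commutes with~$\p_t$, we have $\delta J\subset J$.

Define a differential $F$-algebra homomorphism $\mathcal T\colon R\to R[[\e]]$ by
\[
\mathcal Ty=y+\e\Theta,\qquad \mathcal Ta=\tilde a-\lambda_0,
\]
using Taylor's formula on $F[[y]]$. Then $\mathcal T\gamma=\tilde\gamma$, and $\mathcal T$ is the identity modulo~$\e$.
We claim that for $G\in J$ all coefficients of $\mathcal TG$ lie in~$J$.

Indeed, substitute $x=y+\e\theta$ and $u=y'+\e^{-1}V$ into~$P$, with $\p_x=\e^{-1}\p_\theta$.
The result belongs to $(R\otimes\mathcal H)((\e))$.
By~\eqref{Shift} and~\eqref{V}, its expansion at~$0$ is $\sum_kG_k(\ell-\frac14\e^{-2})(\e\theta)^k$, which vanishes modulo~$J$.
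Hence its expansion at $2\pi\ii$ also vanishes modulo~$J$.
By Lemma~\ref{Neighbor}, in the variables $\hat\theta=\theta-\Theta$ and $\ell=\ln\hat\theta$ this second expansion is
\[
\sum_k(\mathcal TG_k)\big(\ell-\tfrac12\lambda_0-\tfrac14\e^{-2}\big)(\e\hat\theta)^k.
\]
The Taylor shift from $\tilde\theta$ to~$\hat\theta$ and the shift of~$\ell$ are invertible. So $\mathcal TG_k$ vanishes modulo~$J$, as claimed.

Extend $\mathcal T$ to $R[[\e]]$ by $\mathcal T\e=\e$, and write
\[
\ln\mathcal T=\sum_{k\geqslant1}\frac{(-1)^{k-1}}k(\mathcal T-1)^k=\sum_{n\geqslant0}\e^{n+1}\zeta_n,\qquad z_n=\zeta_ny.
\]
The $\zeta_n$ are $F$-linear derivations of~$R$ that commute with~$\p_t$ and preserve~$J$.
By~\eqref{Low}, the derivation $\zeta=\zeta_0/(2\pi\ii)$ acts by
\begin{gather}\label{Zeta}
\zeta y=1,\qquad \zeta a=-\gamma,\qquad \zeta\gamma=\beta.
\end{gather}
The substitution $a\mapsto\tilde a-\lambda_0$, $\gamma\mapsto\tilde\gamma$ preserves~$\mathcal W$,
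and $\pr\circ\mathcal T=\pr$ by~\eqref{Matching} and~\eqref{Top}.
Since $(\mathcal T-1)y=\e\Theta$, the series $\sum\e^nz_n$ lies in~$\mathcal W$ and has the same image under~$\pr$ as~$\Theta$.
Hence $z_{2j}\in\mathcal P$ has weight at most~$2j$, and
\begin{gather}\label{z}
z_{2j}=b_ja^j+\text{(other monomials)},\qquad b_j=2\pi\ii\,2^j\binom{-1/2}j\ne0.
\end{gather}

Let $\mathfrak p$ be the set of those $G\in R$ that are mapped into~$\mathfrak m$ by every product of the derivations~$\delta$ and~$\zeta_n$, including the empty one.
We use the following standard fact~\cite[Lemma~3.3.2]{Di}:
in characteristic zero, the largest ideal that is contained in a prime ideal and is stable under a given set of derivations is prime.
Thus $\mathfrak p$ is prime. It is stable under $\delta$, $\zeta_n$ and~$\p_t$, and $J\subset\mathfrak p\subset\mathfrak m$.

\medskip\noindent\emph{Step 3: finiteness.}
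Let $E$ be the fraction field of $R/\mathfrak p$, and regard $\hat u$ as a series over~$E$. Then $P[\hat u]=0$.
The derivations $\zeta_n-z_n\p_\xi$ annihilate~$x$ and commute with $\p_\xi$ and with $D_t=\p_t-y'\p_\xi$.
Therefore the series
\[
\psi_n=(\zeta_n-z_n\p_\xi)\hat u=2z_n\xi^{-2}+\cdots
\]
satisfy both linearized equations,
\[
\sum_{k=0}^N\frac{\p P}{\p u_k}[\hat u]\,\p_\xi^k\psi=0,\qquad D_t\psi+(\hat u\psi)_\xi+\psi_{\xi\xi}+\psi=0.
\]
The first equation has order exactly~$N$ because $\mathfrak p\subset\mathfrak m$.
The $\p_\xi$-constants of the field $E(\ell)((\xi))$ form the field~$E$, so any $N+1$ of the~$\psi_n$ are linearly dependent over~$E$.
Take a shortest relation $\sum c_n\psi_n=0$ among them, with one coefficient equal to~$1$.
The second equation gives the shorter relation $\sum c_n'\psi_n=0$, so all $c_n'=0$.
The coefficient of~$\xi^{-2}$ gives $\sum c_nz_n=0$.
Consequently the Wronskian with respect to~$t$ satisfies
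\[
W=\Wr(z_0,z_2,\dots,z_{2N})\in\mathfrak p.
\]
In particular $N\geqslant1$, since $z_0=2\pi\ii$.

\medskip\noindent\emph{Step 4: the coefficients $\beta$ and~$\gamma$ are constant.}
Let $\tau$ and~$\sigma$ be constant indeterminates.
By~\eqref{Zeta}, the operator $e^{\sigma\delta}e^{\tau\zeta}$ acts on~$\mathcal P$ as the substitution
\[
a\mapsto a+\sigma-\tau\gamma-\tfrac12\tau^2\beta,\qquad \gamma\mapsto\gamma+\tau\beta,
\]
and it sends~$W$ into $\mathfrak p[\tau,\sigma]$.
Consider a monomial of~$z_{2j}$ with $d_1$ factors of the form $a^{(i)}$ and $d_2$ factors of the form $\gamma^{(i)}$.
The weight bound gives $2d_1+3d_2\leqslant2j$, and $d_1=j$ only for the monomial~$a^j$.

First set $\sigma=0$. The image of the monomial has degree at most $2d_1+d_2$ in~$\tau$, and this is less than~$2j$ except for~$a^j$.
So the image of~$z_{2j}$ is $b_j(-\beta/2)^j\tau^{2j}$ plus lower powers of~$\tau$.
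The coefficient of $\tau^{N(N+1)}$ in the image of~$W$ is therefore a nonzero numerical multiple of
\[
\Wr(1,\beta,\dots,\beta^N)=1!\,2!\cdots N!\,(\beta')^{N(N+1)/2}.
\]
Hence $\beta'\in\mathfrak p\cap F=\{0\}$.

Now we may set $\sigma=\tau^2\beta/2$, which is a constant.
The image of the monomial then has degree at most $d_1+d_2$, and this is less than~$j$ except for~$a^j$.
The same argument gives $\Wr(1,\gamma,\dots,\gamma^N)\in\mathfrak p$, and so $\gamma'\in\mathfrak p$. In particular $\gamma_0'=0$.

\medskip\noindent\emph{Step 5: the datum $a_0$ is constant.}
Put $\Lambda=\p_t^3+\p_t^2+\beta\p_t$. Then $\Lambda z_n=\zeta_n\gamma'\in\mathfrak p$.
Thus $\Lambda z_{2j}=0$ at $(a,\gamma)=(a_0,\gamma_0)$ for all~$j$.
Since $z_2-b_1a\in\C$, this includes $\Lambda a_0=0$.

Suppose that $a_0'\ne0$.
Modulo $\Lambda a=\beta'=\gamma'=0$, the conditions $\p_t^k\Lambda z_{2j}=0$ are polynomial equations over~$\C$ in $(\beta,\gamma,a,a',a'')$.
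They have a solution in~$F$ with $a'\ne0$, and hence, by the Nullstellensatz, such a solution in~$\C$.
We obtain complex constants $\beta$, $\gamma$ and a nonconstant exponential polynomial~$a(t)$ with $\Lambda z_{2j}\equiv0$ for all~$j$.
Here $z_{2j}-b_ja^j$ is a polynomial of degree less than~$j$ in~$a$ and its derivatives, with constant coefficients.

If $a$ is a polynomial in~$t$, then $z_6$ is a polynomial of degree at least three, which $\Lambda$ cannot annihilate.
Otherwise let $\lambda\ne0$ be an exponent of~$a$ of maximal modulus.
Along the ray $t=s\bar\lambda$, $s\to+\infty$, the function~$a$ grows exponentially and each of its derivatives is $O(|a|)$.
Hence $z_{2j}\sim b_ja^j$ there. For large~$j$ this grows faster than any solution of $\Lambda z=0$.
Both cases are contradictory, so $a_0'=0$.
\end{proof}

\section{Algebraic independence}\label{SecIndependence}

Several solutions may have their poles on the same curve.
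By~\eqref{Low}, their neighboring poles are then distinct, and we use this to separate them.

\begin{proposition}\label{Formal}
Let $\beta,\gamma\in F$, and let $a_1,\dots,a_r\in F$ be distinct, with $(\beta',\gamma',a_i')\ne(0,0,0)$ for each~$i$.
Then the series $v^i=v(\xi,\ell;a_i,\gamma)$ and all their $\xi$-derivatives are algebraically independent over $F((\xi))$.
\end{proposition}

\begin{proof}
We use induction on~$r$. The case $r=1$ is Proposition~\ref{Rigidity}.
Let $\mathcal A$ be the algebra generated by $F[[\xi]]$, the series~$v^i$ and their $\xi$-derivatives.
Write $\Theta_i$, $\tilde a_i$, $\tilde\gamma_i$ for the series of Lemma~\ref{Neighbor} at $a=a_i$.
We apply to~$\mathcal A$ four injective homomorphisms in succession.
Each of them intertwines the derivations with respect to the space variable.

(i) Replace $\ell$ by $\ell-\frac14\e^{-2}$ and $\xi$ by $\e\theta$.
Then $v^i\mapsto\e^{-1}V(\theta;a_i,\gamma)$, and $g(\xi)\mapsto g(\e\theta)$ for $g\in F[[\xi]]$.
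This embeds $\mathcal A$ in $(F\otimes\mathcal H)((\e))$.

(ii) Expand at $2\pi\ii$ and pass to $\hat\theta=\theta-\Theta_1$. By Lemma~\ref{Neighbor},
\[
v^i\mapsto\e\Theta_i'+\e^{-1}V(\hat\theta-\e^2d_i;\tilde a_i,\tilde\gamma_i),\qquad
d_i=\frac{\Theta_i-\Theta_1}{\e^2}=e_i+O(\e),\qquad e_i=2\pi\ii(a_1-a_i).
\]
The $e_i$ are distinct, and $d_1=e_1=0$.

(iii) Put $\hat\theta=\e^2\omega$ and keep~$\ell$, which now plays the role of $\ln\omega$.
In each of our series, the monomials $\e^n\hat\theta^k$ have both $n$ and $n+2k$ bounded below.
So this relabeling of monomials is an injective homomorphism into $F[\ell]((1/\omega))((\e))$.
With $\nu_{-1}=2$, the image of~$v^i$ is
\[
\e\Theta_i'+\sum_{k\geqslant-1}\nu_k\,\e^{3k}(\omega-d_i)^k,
\]
where $\nu_k$ is evaluated at $\tilde a_i+\frac12\e^{-2}$, $\tilde\gamma_i$ and $\ell+\ln(1-d_i/\omega)$.
By the weight bound, the $k$th term is $O(\e^{2k-1})$.
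Hence the coefficient of each power of~$\e$ belongs to the ring
\[
\mathcal B=F\big[\omega,\ (\omega-e_i)^{-1},\ \ell_i\ \ (1\leqslant i\leqslant r)\big],\qquad \ell_i=\ell+\ln(1-e_i/\omega).
\]
The image of $g(\xi)$ is $g(\e\Theta_1+\e^3\omega)\in F[\omega][[\e]]$. Thus $\mathcal A$ embeds in $\mathcal B((\e))$.

(iv) We have $\p_\omega\ell_i=(\omega-e_i)^{-1}$.
By Ostrowski's theorem~\cite{Kol}, antiderivatives of elements of a differential field, taken in an extension without new constants,
are algebraically independent over this field unless a nontrivial linear combination of them with constant coefficients belongs to it.
In view of the residues, any such antiderivatives of the functions $(\omega-e_i)^{-1}$ are algebraically independent over~$F(\omega)$.
Therefore expansion of rational functions at $\omega=0$, together with $\ell_1\mapsto\ell$ and $\ell_i\mapsto\ln(1-\omega/e_i)$ for $i\geqslant2$,
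is a well-defined embedding $\mathcal B\to F[\ell]((\omega))$ that commutes with~$\p_\omega$.

Put $\hat F=F((\e))$ and $\hat\xi=\e^3\omega$.
The composition of the four maps sends $F[[\xi]]$ and $v^2,\dots,v^r$ into $\hat F[[\hat\xi]]$, and it sends $v^1$ to
\[
\e\Theta_1'+v\big(\hat\xi,\ell;\tilde a_1+\tfrac12\e^{-2},\tilde\gamma_1\big).
\]
Suppose that there is a nontrivial relation. Clear denominators and view it as a polynomial in~$v^1$ and its derivatives.
By the induction hypothesis its coefficients are not all zero in~$\mathcal A$, and so their images in $\hat F[[\hat\xi]]$ are not all zero.
Absorb the term $\e\Theta_1'$ into the polynomial and apply Proposition~\ref{Rigidity} over~$\hat F$.
We get $\beta'=\tilde\gamma_1'=\tilde a_1'=0$.
The coefficients of~$\e^0$ give $\beta'=\gamma'=a_1'=0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We may move the base point slightly, replace~$\D$ by a smaller disc, apply~\eqref{Canon} and shift the variables.
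So let the~$u^i$ be solutions of~$\mathcal E_{\beta,\gamma}$ near $(0,0)$.
We use induction on~$m$, the case $m=0$ being trivial.
Suppose that they satisfy a nontrivial relation with coefficients holomorphic on $\D\times\C$.

None of the $u^i$ is linear in~$x$, so Proposition~\ref{Poles} applies.
The relation persists along the path given there.
Number the solutions so that $u^1,\dots,u^r$, $r\geqslant1$, have logarithmic poles on the curve $x=y(t)$ and the others are holomorphic on it.
Pass to the frame~\eqref{Frame}, again writing $\gamma$ for the new coefficient.
Let $F$ be the field of meromorphic functions on a small disc on which the data $a_1,\dots,a_r$ of the poles are defined.

By Lemma~\ref{Unique}, the~$a_i$ are distinct.
Moreover, $(\beta',\gamma',a_i')\ne(0,0,0)$ for each~$i$.
Otherwise the continuation of~$u^i$ would be invariant under $\p_t+y'\p_x+y''\p_u$.
This symmetry extends along the path because $y$ then satisfies a linear differential equation, so $u^i$ itself would be a similarity solution.

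View the relation as a polynomial in $u^1,\dots,u^r$ and their $x$-derivatives.
Its coefficients are holomorphic near the end of the path and, by the induction hypothesis, do not all vanish.
Replace them by their Taylor series in~$\xi$, and replace $u^1,\dots,u^r$ by their asymptotic expansions.
We obtain a nontrivial relation over $F[[\xi]]$ among the pole series and their derivatives.
This contradicts Proposition~\ref{Formal}.
\end{proof}

\section{Exact solutions and reduction operators}\label{SecSolutions}

Throughout this section $f$ is nonconstant.

\begin{corollary}\label{CorDA}
A solution of~$\mathcal L_f$ is differentially algebraic if and only if it is a similarity solution.
If $(f/f')'''\ne0$, the only such solutions are $u=c_0$ and $u=(x+c_1)/(t+c_2)$ with constants $c_0$, $c_1$, $c_2$.
If $(f/f')'''=0$, the only further ones are those obtained from~\eqref{Similarity} by the transformation~\eqref{Canon}.
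\end{corollary}

\begin{proof}
The $x$-derivatives of a differentially algebraic function are algebraically dependent over~$\C$, so Theorem~\ref{Main} applies with $m=1$.
Conversely, the solutions linear in~$x$ are rational.
If $(f/f')'''=0$, then $f$, $y$ and~$v$ in~\eqref{Canon} and~\eqref{Similarity} are differentially algebraic, and hence so is~$u$.
\end{proof}

In the next statement the coefficients are arbitrary and need to be defined only locally.

\begin{corollary}\label{CorConstraints}
Let $M_1,\dots,M_m$ be distinct monomials in~$u$ and its $x$-derivatives.
Let $p_1,\dots,p_m$ be continuous functions of $(t,x)$ on a connected domain, not all identically zero.
Then the constraint $p_1M_1+\dots+p_mM_m=0$ is satisfied by at most $m-1$ solutions of~$\mathcal L_f$
that are analytic on this domain and are not similarity solutions.
\end{corollary}

\begin{proof}
For $m$ such solutions, $\det(M_j[u^i])$ would vanish on an open set.
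This determinant is a nonzero polynomial in the $\p_x^ku^i$, which contradicts Theorem~\ref{Main}.
\end{proof}

The bound is sharp, since any $m-1$ analytic functions satisfy such a constraint.
Constraints involving $t$-derivatives are also covered.
Eliminating these derivatives by~\eqref{GBE} gives either an identity or a constraint of the above form.

Failure to be a similarity solution is an open condition: it means that the characteristics of a basis of Lie symmetries are linearly independent on the solution.
Hence a nonconstant connected analytic family of solutions of a polynomial constraint consists of similarity solutions.
In particular, \emph{singular reduction operators $\p_x+\eta(t,x,u)\p_u$ with $\eta$ algebraic in~$u$,
and generalized conditional symmetries of any order that are algebraic in~$u$ and its derivatives,
yield only families of similarity solutions of~$\mathcal L_f$}, however they depend on $(t,x)$.

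\begin{corollary}\label{CorHeat}
Let $u$ be a solution of~$\mathcal L_f$ that is not a similarity solution.
Then $u$ satisfies no nontrivial polynomial ordinary differential equation in~$x$ over the field generated by~$x$, analytic functions of~$t$,
analytic solutions of linear equations $w_t=g(t)w_{xx}$ with $g\ne0$, and their derivatives.
\end{corollary}

\begin{proof}
After a change of~$t$ we have $g=1$, and the Taylor series of~$w$ in~$x$ is built from the $t$-derivatives of its Cauchy data on a line $x=x_0$.
By the Cauchy estimates it converges for all $x\in\C$.
So any finitely many generators of this field belong to $\mathcal M(\D)$ for a small disc~$\D$.
\end{proof}

Thus there is no differential algebraic formula of Hopf--Cole type even for a single noninvariant solution.

\begin{remark}
For constant~$f$ all these statements fail.
The Hopf--Cole formula $u=2fw_x/w$, with $w$ a sum of sufficiently many generic exponential solutions of $w_t+fw_{xx}=0$,
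gives elementary solutions that are not similarity solutions.
\end{remark}

\begin{remark}
If $1/f$ is not linear in~$t$, then no nonconstant real analytic solution of~$\mathcal L_f$ that is periodic in~$x$ is differentially algebraic.
Indeed, $p$ in~\eqref{Canon} is then nonconstant.
For a solution~\eqref{Similarity} with period~$L$ in the original variable~$x$, the function $v_{\xi\xi}$ would have the continuum of periods $L/p(t)$.
So $u_{xx}$ would not depend on~$x$, and $u$ would be constant.
In particular, the periodic theta-function solutions of the classical Burgers equation have no differentially algebraic counterparts for cylindrical or spherical waves.
\end{remark}

\section{Conclusion}

For the equations~\eqref{GBE}, the Lie reductions classified in~\cite{PP} account for all differentially algebraic solutions
and for all continuous families of solutions defined by polynomial differential constraints.
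The proof does not use the symmetry classification to find these solutions.
The classifying condition $(f/f')'''=0$ reappears in Step~4 of the proof of Proposition~\ref{Rigidity},
as a condition for the deformations generated by monodromy to span a finite-dimensional space.

We have not treated nonanalytic solutions or the equations with $f_x\ne0$.
The latter differ in two respects.
The first logarithmic coefficient at a pole $x=y(t)$ is proportional to $f_t+y'f_x+ff_{xx}$, and it vanishes on special curves.
In addition, some of these equations admit the nonclassical reductions found in~\cite{PP}.
It remains open whether an analog of Corollary~\ref{CorConstraints} holds for them,
with a suitably enlarged list of exceptional families.

\end{document}
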